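\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,text={6in,9in},centering]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}

\title{An entropy threshold for atomic center disintegrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For partially hyperbolic diffeomorphisms of the three dimensional torus that are homotopic to a hyperbolic automorphism, the disintegration of volume along center leaves is known to be atomic in some examples, Lebesgue in others, and neither in still others. We determine which case occurs, for every such $C^2$ volume preserving diffeomorphism. In fact, an arbitrary ergodic measure has atomic disintegration if and only if its entropy is at most the largest Lyapunov exponent of the automorphism. Above this threshold we compute the dimension of the conditional measures. It follows that there are open sets of conservative Anosov diffeomorphisms with a set of full volume that meets each center leaf at most once. This answers a question of Tahzibi \& Zhang. We also find the threshold for conservative Anosov diffeomorphisms on higher dimensional tori, with totally irreducible linear part and center of any dimension.
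\\

\noindent MSC 37D30, 37C40, 37A35, 28A80
\end{abstract}

\maketitle

\section{Introduction}

We study partially hyperbolic diffeomorphisms $F$ of $\T^3=\R^3/\Z^3$ that are homotopic to an automorphism $A\in\operatorname{GL}(3,\Z)$ with eigenvalues
\begin{equation}\label{e:A}
|\alpha_1|<1<|\alpha_2|<|\alpha_3|.
\end{equation}
Partial hyperbolicity means that there is a dominated splitting $E^s\oplus E^c\oplus E^u$ into nonzero bundles, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. Up to taking inverses, \eqref{e:A} covers all partially hyperbolic diffeomorphisms of $\T^3$ with hyperbolic linear part. They are called derived from Anosov, and they possess an invariant center foliation $W^c$ whose leaves are lines \cite{Po}. The problem is to describe the disintegration of an invariant measure along $W^c$, that is, its conditional measures on the plaques of foliation boxes.

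The problem goes back to Katok, who asked whether center foliations are absolutely continuous, with Anosov diffeomorphisms near $A$ particularly in mind (see \cite{VY}). The first stable pathologies were found in a different class, where the center leaves are circles. Shub \& Wilkinson \cite{SW} and Ruelle \& Wilkinson \cite{RW} obtained open sets of conservative diffeomorphisms for which volume has finitely many atoms on almost every circle, and Homburg \cite{Hom} obtained open sets with a single atom. For circle leaves and near time one maps of geodesic flows, Avila, Viana \& Wilkinson \cite{AVW1,AVW2} established dichotomies between atomic and Lebesgue disintegration.

The derived from Anosov class is less well understood. Saghin \& Xia \cite{SX} and Gogolev \cite{Go} showed that absolute continuity often fails, Var\~ao \cite{Va} found disintegrations that are neither atomic nor Lebesgue, and Ponce, Tahzibi \& Var\~ao \cite{PTV} found atomic ones. The following theorem collects the two general criteria, due to Viana \& Yang and to Tahzibi \& Zhang. We write $\lambda^c,\lambda^u$ for the Lyapunov exponents along $E^c,E^u$.

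\begin{Theorem}[\cite{VY,TZ}]\label{t:known}
Let $F$ be partially hyperbolic and homotopic to $A$ as in \eqref{e:A}, and let $\mu$ be an ergodic invariant probability measure.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda^c\le0$, the disintegration of $\mu$ along center leaves is atomic.
\item If $h_\mu(F)>\log|\alpha_3|$, it is not atomic.
\end{enumerate}
\end{Theorem}

Atoms arise in (i) from a conflict: long center arcs are expanded, while typical short arcs are not. The atoms in \cite{RW} come from a similar conflict. There is none when $\lambda^c>0$, and in particular none when $F$ is Anosov. Tahzibi \& Zhang \cite[Question~1]{TZ} ask whether volume can have atomic disintegration with $\lambda^c>0$. We show that entropy alone decides the matter.

\begin{Theorem}\label{t:main}
Let $F$ be a $C^1$ partially hyperbolic diffeomorphism homotopic to $A$ as in \eqref{e:A}, and let $\mu$ be an ergodic invariant probability measure.
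\begin{enumerate}[label=(\roman*)]
\item If $h_\mu(F)\le\log|\alpha_3|$, a set of full measure meets each center leaf in at most two points. If $\mu$ is ergodic for $F^2$, one point suffices.
\item If $h_\mu(F)>\log|\alpha_3|$, then $\lambda^c>0$, and the conditional measures $\mu^c_x$ on center leaves satisfy
\[
\lim_{r\to0}\frac{\log\mu^c_x(B^c(x,r))}{\log r}=\frac{h_\mu(F)-\log|\alpha_3|}{\lambda^c}
\]
for $\mu$-almost all $x$. Here $B^c(x,r)$ is the ball of radius $r$ in $W^c(x)$.
\end{enumerate}
\end{Theorem}

If $F$ is $C^2$ and preserves volume, then $F$ and its iterates are ergodic by Gan \& Shi \cite{GS}. For volume we obtain a complete classification.

\begin{Theorem}\label{t:volume}
Let $F$ be a $C^2$ volume preserving partially hyperbolic diffeomorphism homotopic to $A$ as in \eqref{e:A}. Exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\lambda^u+\lambda^c\le\log|\alpha_3|$, and a set of full volume meets each center leaf in at most one point.
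\item $\lambda^u<\log|\alpha_3|<\lambda^u+\lambda^c$, and the conditional measures of volume on center leaves are singular and without atoms, of dimension
\[
1-\frac{\log|\alpha_3|-\lambda^u}{\lambda^c}\in(0,1).
\]
\item $\lambda^u=\log|\alpha_3|$ and $\lambda^c>0$, and the conditional measures are equivalent to arc length.
\end{enumerate}
\end{Theorem}

A threshold also exists in higher dimensions, where the center may contain both expanding and contracting directions. Call $A\in\operatorname{GL}(d,\Z)$ \emph{totally irreducible} if every power $A^n$, $n\geq1$, has a characteristic polynomial that is irreducible over $\mathbb{Q}$. For hyperbolic $A$ and $d=3$ this is automatic, as a rational eigenvalue would be $\pm1$.

\begin{Theorem}\label{t:general}
Let $A\in\operatorname{GL}(d,\Z)$ be hyperbolic and totally irreducible, with a partially hyperbolic splitting $\R^d=L^s\oplus L^c\oplus L^u$. Put
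\[
\chi^u=\log\big|\det A|_{L^u}\big|,\qquad \chi^s=-\log\big|\det A|_{L^s}\big|.
\]
Let $F$ be a $C^2$ volume preserving Anosov diffeomorphism of $\T^d$ that is joined to $A$ by a path of partially hyperbolic diffeomorphisms with bundles of these dimensions.
\begin{enumerate}[label=(\roman*)]
\item If $h_{\vol}(F)\le\min\{\chi^u,\chi^s\}$, a set of full volume meets each center leaf in at most one point. Otherwise the conditional measures of volume on center leaves have no atoms.
\item The conditional measures are absolutely continuous if and only if both of the following hold at all periodic points $p=F^n(p)$:
\begin{enumerate}
\item $|\det DF^n|_{E^u(p)}|=e^{n\chi^u}$, in case $A|_{L^c}$ has an expanding eigenvalue;
\item $|\det DF^n|_{E^s(p)}|=e^{-n\chi^s}$, in case $A|_{L^c}$ has a contracting eigenvalue.
\end{enumerate}
\end{enumerate}
\end{Theorem}

Item (ii) extends Gogolev's criterion \cite{Go} on $\T^3$. Some irreducibility is needed for (i). Take hyperbolic automorphisms $A_1,A_2$ of $\T^2$, and an area preserving perturbation $F_1$ of $A_1$ with smaller metric entropy. For large $n$ the map $F_1^n\times A_2$ has entropy below the threshold, but its center foliation is smooth.

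All cases of Theorem~\ref{t:volume} occur among Anosov diffeomorphisms. In particular, the question of Tahzibi \& Zhang has a positive answer.

\begin{Proposition}\label{p:example}
Let $d\geq3$ and let $A\in\operatorname{GL}(d,\Z)$ be hyperbolic and totally irreducible, with eigenvalues of distinct moduli. There is a $C^1$ open set $\mathcal U$ of volume preserving Anosov diffeomorphisms homotopic to $A$, containing $C^\infty$ maps, with the following property. Each $C^2$ map in $\mathcal U$ has a center foliation of codimension two, and a set of full volume meets each of its leaves in at most one point.

For $A$ as in \eqref{e:A}, every $t\in[0,1]$ is the dimension of the center conditional measures of volume for some $C^\infty$ volume preserving Anosov diffeomorphism homotopic to $A$.
\end{Proposition}

\begin{proof}
Let $\chi_1>\dots>\chi_d$ be the Lyapunov exponents of $A$. Suppose that $\xi_1>\dots>\xi_d$ have the same signs as the $\chi_i$, have sum zero, and satisfy $\xi_1+\dots+\xi_j<\chi_1+\dots+\chi_j$ for $j<d$. By Bochi, Katok \& Rodriguez Hertz \cite[Theorem~1.5]{BKR}, there is a path of $C^\infty$ volume preserving Anosov diffeomorphisms, each with a dominated splitting into lines, from $A$ to a map with exponents $\xi_i$.

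Take $\xi_i=\varepsilon\chi_i$ with $\varepsilon>0$ small, and let $L^s,L^u$ be the extreme eigenlines. By Pesin's formula the resulting map has $h_{\vol}<\min\{\chi^u,\chi^s\}$. The integral of the logarithm of the unstable Jacobian is $C^1$ continuous, so Theorem~\ref{t:general} applies to all $C^2$ volume preserving maps in a $C^1$ neighborhood.

For $d=3$ and $0<t<1$, take $\xi_2>0$ small and $\xi_1=\log|\alpha_3|-(1-t)\xi_2$, and apply Theorem~\ref{t:volume}. The value $t=1$ is attained by $A$.
\end{proof}

These results rest on a formula for linear maps. Let $E^+,E^-$ be the unstable and stable spaces of a hyperbolic automorphism $A$, and let $V\subset E^+$ be an invariant subspace. For an invariant measure $\nu$, the entropy along the foliation parallel to $V$ is $h_\nu(A,V)=H_\nu(A^{-1}\eta\mid\eta)$, where $\eta$ is an increasing measurable partition subordinate to this foliation. It does not depend on $\eta$ \cite{LY,VY}. An explicit $\eta$ is given in Section~\ref{s:linear}.

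\begin{Theorem}\label{t:linear}
Let $A\in\operatorname{GL}(d,\Z)$ be hyperbolic and totally irreducible. For every ergodic invariant probability measure $\nu$ and every invariant subspace $V\subset E^+$,
\[
h_\nu(A,V)=\max\Big\{0,\ h_\nu(A)-\log\big|\det A|_{E^+/V}\big|\Big\}.
\]
\end{Theorem}

The inequality $\geq$ expresses that the directions transverse to $V$ have room for a limited amount of entropy. It underlies Theorem~\ref{t:known}(ii). The reverse inequality says that this room is filled before any entropy appears along $V$, and the reason for it is arithmetic.

Our approach comes from the theory of self-similar measures with overlaps. If $\dim E^+/V=1$, which is the case needed on $\T^3$, then after the coding in Section~\ref{s:linear} the formula can also be deduced from the theorem of Jordan \& Rapaport \cite{JR} on ergodic measures on the line, together with \cite{FH}. Rapaport \cite{Ra} and Feng \cite{Fe} have related results in higher dimensions, for Bernoulli measures and diagonal matrices. We need arbitrary ergodic measures, and we allow complex eigenvalues and equal moduli, so we give a direct proof. Its scheme, which combines entropy growth under convolution with exponential separation, is due to Hochman \cite{Ho}. We also borrow local entropy averages from \cite{HS}, and nonconformal partitions and induction on the dimension from \cite{Ra}.

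Here is the strategy in brief. Project the unstable conditional measures of $\nu$ along $V$. Integer vectors cannot come very close to $V\oplus E^-$, so any entropy lost in the projection at time $n$ is still present in the first $n$ digits of a point, and becomes visible at a time proportional to $n$. At the intermediate scales the projected measure then resembles the convolution of a copy of itself with a measure of positive entropy. Such a convolution gains entropy unless the projected measure already has full entropy. A gain contradicts stationarity, and this proves Theorem~\ref{t:linear}. The Franks semiconjugacy sends center leaves to linear leaves and carries the result over to $F$.

\section{Proof of the entropy formula for torus automorphisms}\label{s:linear}

Fix $A,\nu,V$ as in Theorem~\ref{t:linear} and write $h=h_\nu(A)$. The eigenvalues of $A$ are simple, and no quotient of two of them is a root of unity. Let $U$ be the invariant complement of $V$ in $E^+$, and let $\pi:\R^d\to U$ be the projection along $V\oplus E^-$.

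Choose a translate $Q$ of $[0,1)^d$ such that the $r$-neighborhood of the image of $\partial Q$ in $\T^d$ has $\nu$-measure at most a constant times $r$. Almost every translate will do, since monotone functions are differentiable almost everywhere. For $x\in\T^d$ let $X_n(x)\in Q$ represent $A^nx$, and define digits
\[
a_n=AX_{n-1}-X_n\in\Z^d .
\]
They form a stationary process with finitely many values. The $E^-$ component of $X_0$ is $-\sum_{j\le0}A^{-j}a_j^-$ and its $E^+$ component is $\sum_{j\ge1}A^{-j}a_j^+$, where $a_j^\pm$ are the components of $a_j$. So the process generates, and with $\cF=\sigma(a_j:j\le0)$ we have $h=H(a_1\mid\cF)$.

Let $\eta$ be the measurable partition generated by $\cF$ and $\pi X_0$. Its elements are the uniformly bounded convex sets
\[
\eta(x)=\{x+v:\ v\in V,\ X_{-n}(x)+A^{-n}v\in Q\text{ for all }n\ge0\}.
\]
By the Borel--Cantelli lemma, almost every $x$ satisfies
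\begin{equation}\label{e:boundary}
\operatorname{dist}(X_{-n}(x),\partial Q)\ge n^{-2}\quad\text{for all large }n,
\end{equation}
and its orbit avoids $\partial Q$. Hence $\eta(x)$ is a neighborhood of $x$ in the leaf $x+V$. Moreover $A^{-1}\eta$ is the join of $\eta$ and $a_1$. So $\eta$ is increasing and subordinate, and
\[
h_\nu(A,V)=H(a_1\mid\eta).
\]
Write $\nu^\eta_x$ for the conditional measures. The next lemma is standard, compare \cite[Section~2]{VY}.

\begin{Lemma}\label{l:eta}
For almost all $x$,
\begin{equation}\label{e:smb}
-\tfrac1n\log\nu^\eta_x\big((A^{-n}\eta)(x)\big)\to h_\nu(A,V).
\end{equation}
If $h_\nu(A,V)>0$, the measures $\nu_x^\eta$ have no atoms. If $h_\nu(A,V)=0$, a set of full measure meets each leaf $x+V$ in at most one point.
\end{Lemma}

\begin{proof}
The left side of \eqref{e:smb} is a Birkhoff average of $-\log\nu_x^\eta((A^{-1}\eta)(x))$. This gives the first two statements. If the entropy is zero, then $\nu^\eta_x((A^{-n}\eta)(x))=1$ for all $n$. So $\nu^\eta_x=\delta_x$ on an invariant set $\Gamma$ of full measure, on which we may also assume \eqref{e:boundary}. If $x,x+v\in\Gamma$ with $v\in V$, then $A^{-n}(x+v)\in\eta(A^{-n}x)$ for large $n$, and the two points coincide.
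\end{proof}

We next remove the rotational part of $A|_U$. Choose an inner product on $U$ for which $A|_U=DR=RD$, with $R$ orthogonal and $D$ symmetric with eigenvalues larger than $1$. The closure $K$ of $\{R^n:n\in\Z\}$ is a compact abelian Lie group that commutes with $D$. Let
\[
T(x,k)=(Ax,kR^{-1})
\]
on $\T^d\times K$, and fix an ergodic $T$-invariant probability measure that projects to $\nu$. Its marginal on $K$ is Haar measure. Expectations $\E$ refer to this measure. Put $k_n=kR^{-n}$ and $\cG_n=\sigma(k,\,a_j:j\le n)$.

Conditioning on $k$ does not change the two entropies above. Indeed, let $\zeta$ be $\cF$ or $\eta$, and let $\mathcal Q$ be a finite partition of $K$. As the rotation of $K$ has zero entropy,
\[
nH(a_1\mid\zeta\vee\mathcal Q)\ge H\Big(a_1,\dots,a_n\Bigm|\zeta\vee\bigvee_{j=0}^{n-1}T^{-j}\mathcal Q\Big)\ge nH(a_1\mid\zeta)-o(n).
\]
Dividing by $n$ and refining $\mathcal Q$ gives $H(a_1\mid\zeta,k)=H(a_1\mid\zeta)$.

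For a $D$-invariant subspace $S\subset U$, with orthogonal projection $P_S$, define
\[
Z_n^S=P_Sk_n\pi X_n,\qquad \kappa(S)=h-H(a_1\mid\cG_0,Z^S_0),\qquad \chi(S)=\log\det D|_S .
\]
The function $\kappa$ is nondecreasing in $S$ and at most $h$. It satisfies $\kappa(0)=0$ and $\kappa(U)=h-h_\nu(A,V)$. Theorem~\ref{t:linear} is therefore the case $S=U$ of the following proposition.

\begin{Proposition}\label{p:kappa}
For every $D$-invariant subspace $S\subset U$ we have $\kappa(S)=\min\{h,\chi(S)\}$.
\end{Proposition}

The proof occupies the rest of this section. Fix $S$ and write $Z_n=Z_n^S$ and $\kappa=\kappa(S)$. The process $Z_n$ is bounded and stationary, and $DZ_{n-1}=Z_n+P_Sk_n\pi a_n$. Consequently
\begin{equation}\label{e:rec}
D^jZ_n-Z_{n+j}\ \text{ is a function of }k,a_{n+1},\dots,a_{n+j}.
\end{equation}

Take coordinates on $S$ from an orthonormal eigenbasis of $D$. Let $\cD_0$ be the partition into unit cubes and $\cD_n=D^{-n}\cD_0$. For a compactly supported probability measure $\tau$ on $S$ put
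\[
H_n(\tau)=H_\tau(\cD_n),\qquad \Phi_n(\tau)=H_\tau(\cD_n\mid\cD_0).
\]
All measures on $S$ below are of this kind. Constants in $O(\cdot)$ depend only on $A$, $Q$ and the inner product, unless a subscript indicates otherwise. Another choice of eigenbasis changes $H_n$ and $\Phi_n$ by $O(1)$. We use the following properties.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\Phi_n$ is concave, $0\le\Phi_n\le n\chi(S)+O(1)$, and $\Phi_n(D^j\tau)=H_{j+n}(\tau)-H_j(\tau)+O(1)$.
\item\label{E2} If random vectors $Y,Y'$ satisfy $|D^n(Y-Y'-y)|=O(1)$ for a constant $y$, then the values of $H_n$ on their laws differ by $O(1)$, and so do those of $\Phi_n$. With concavity this gives $\Phi_n(\tau*\theta)\ge\Phi_n(\tau)-O(1)$.
\item\label{E3} $\Phi_N(\tau)=\frac1l\sum_{j=0}^{N-1}\Phi_l(D^j\tau)+O(l+N/l)$.
\item\label{E4} $|\Phi_n(\tau)-\Phi_n(\tau')|\le O(n)\|\tau-\tau'\|+O(1)$, with the total variation norm.
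\item\label{E5} If the supports of $\tau$ and $\theta$ have diameter $O(1)$, then
\[
\Phi_n(\tau*\theta^{*m})-\Phi_n(\tau)\le m\big(\Phi_n(\tau*\theta)-\Phi_n(\tau)\big)+O_m(1).
\]
\end{enumerate}
The estimates in \ref{E1} and \ref{E2} follow by counting how many cells of one partition meet a cell of another. Property \ref{E3} follows from \ref{E1} by telescoping. For \ref{E4}, split off the common part of $\tau$ and $\tau'$, and use that $\Phi_n$ is affine on mixtures of two measures up to an error $\log2$. Property \ref{E5} is the inequality of Kaimanovich \& Vershik \cite{KV}, as used in \cite{Ho}. To obtain it, round to the lattice of corners of $\cD_n$ and apply repeatedly the inequality $H(X+Y+Y')-H(X+Y')\le H(X+Y)-H(X)$ for independent discrete random vectors.

Let $\sigma_n=\sigma_0\circ T^n$ be the conditional law of $Z_n$ given $\cG_n$. Write $\E_0$ for integration against a regular conditional probability given $\cG_0$. By \eqref{e:rec}, $D^j\sigma_0$ is the $\E_0$-average of translates of $\sigma_j$. So \ref{E1}--\ref{E3} show that almost surely, for all $\theta$ simultaneously,
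\begin{equation}\label{e:local}
\Phi_N(\sigma_0*\theta)\ge\frac1l\sum_{j=0}^{N-1}\E_0\,\Phi_l(\sigma_j*D^j\theta)-O(l+N/l).
\end{equation}
In almost sure inequalities, $o(N)$ will denote a random variable whose $L^1$ norm divided by $N$ tends to zero. It may depend on parameters fixed before $N$. It does not depend on the measures $\theta$ or vectors $v$ that appear in the inequality.

\begin{Lemma}\label{l:rate}
We have $\Phi_N(\sigma_0)=N\kappa+o(N)$. In particular $\kappa(S)\le\chi(S)$.
\end{Lemma}

\begin{proof}
As in \cite{Vj} we average over translates of the partition. Let $u$ be uniformly distributed in the unit cube and independent of everything else. Put $B_n=\lfloor D^nZ_0+u\rfloor$, rounding each coordinate, and $c_n=H(B_n\mid\cG_0,u)$. Then $c_n=\E\Phi_n(\sigma_0)+O(1)$.

The vector $D^nZ_0-D^{n-1}Z_1$ is $\cG_1$-measurable, and adding it to $u$ preserves the uniform distribution modulo integer vectors. Hence $H(B_n\mid\cG_1,u)=c_{n-1}$. By symmetry of mutual information,
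\[
c_n-c_{n-1}=h-H(a_1\mid\cG_0,u,B_n).
\]
For fixed $u$, the variable $B_n$ is a function of $Z_0$ that determines $Z_0$ up to an error tending to zero. So conditional expectations given $(\cG_0,B_n)$ converge in $L^2$ to those given $(\cG_0,Z_0)$. (Check this on products of a bounded $\cG_0$-measurable function and a continuous function of $Z_0$.) Thus $c_n-c_{n-1}\to\kappa$, and $\E\Phi_n(\sigma_0)/n\to\kappa$.

By \eqref{e:local} with $\theta=\delta_0$ and the ergodic theorem,
\[
\Phi_N(\sigma_0)\ge\frac Nl\big(\E\Phi_l(\sigma_0)-O(1)\big)-o(N)
\]
for each $l$. So the negative part of $\Phi_N(\sigma_0)/N-\kappa$ tends to zero in $L^1$. Since the mean tends to zero, so does the positive part.
\end{proof}

Total irreducibility enters through the next lemma.

\begin{Lemma}\label{l:separation}
If $S\ne0$, there is $b>0$ such that for Haar almost all $k\in K$,
\[
\inf_{z\in\Z^d\setminus\{0\}}|z|^b\,|P_Sk\pi z|>0 .
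\]
\end{Lemma}

\begin{proof}
Take a unit vector $w\in S$ with $Dw=\varrho w$. Let $e_i$ be complex eigenvectors for the eigenvalues $\alpha_i$ of $A$ with modulus $\varrho$, and let $\ell_i$ be the corresponding coordinate functions in a full eigenbasis. Extending the inner product bilinearly, we have
\[
\langle w,k\pi z\rangle=\sum_i\langle w,e_i\rangle\,\ell_i(z)\,\gamma_i(k),
\]
where $\gamma_i$ is the character of $K$ with $\gamma_i(R)=\alpha_i/\varrho$. At least one $\langle w,e_i\rangle$ is nonzero.

Scale $e_i$ so that the coefficients of $\ell_i$ are algebraic integers in $\mathbb Q(\alpha_i)$. The rational vectors in $\ker\ell_i$ form a proper invariant subspace of $\mathbb Q^d$, which is zero by irreducibility. So for $z\in\Z^d\setminus\{0\}$ the field norm of $\ell_i(z)$ is a nonzero integer. This gives $|\ell_i(z)|\ge c|z|^{1-d}$ for some $c>0$.

For $i\ne j$ the character $\gamma_i/\gamma_j$ has infinite order, so it is nontrivial on the identity component of $K$. Hence there is a continuous homomorphism $\iota:\R/\Z\to K$ for which the characters $\gamma_i\circ\iota$ are distinct. For each $k$, the function $t\mapsto\langle w,k\iota(t)\pi z\rangle$ then has the same modulus as a polynomial in $e^{2\pi it}$. This polynomial has degree at most some fixed $s\geq1$, and it has a coefficient of modulus at least $c'|z|^{1-d}$. Factoring it shows that its modulus is below $\varepsilon|z|^{1-d}$ only on a set of $t$ of measure at most $C\varepsilon^{1/s}$. Integrating over $k$, we find that $|P_Sk\pi z|<\varepsilon|z|^{1-d}$ on a set of Haar measure at most $C\varepsilon^{1/s}$. In particular $P_Sk\pi z\neq0$ almost surely. Take $\varepsilon=|z|^{-s(d+1)}$ and apply the Borel--Cantelli lemma.
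\end{proof}

From here on we suppose that Proposition~\ref{p:kappa} fails, and that $S$ is a counterexample of least dimension. By Lemma~\ref{l:rate},
\begin{equation}\label{e:counter}
\kappa<h\quad\text{and}\quad\kappa<\chi(S).
\end{equation}
In particular $S\neq0$. For a unit eigenvector $w\in S$ of $D$, let $S_w$ be its orthogonal complement in $S$. As $\kappa(S_w)\le\kappa<h$, minimality gives
\begin{equation}\label{e:minimal}
\kappa(S_w)=\chi(S_w).
\end{equation}
We show that convolution increases the entropy of $\sigma_0$. We start with convolution by the uniform probability measure $\omega_v$ on the segment from $0$ to $v$.

\begin{Lemma}\label{l:segment}
There is $\delta>0$ such that almost surely, for all $v\in S$ with $|v|\ge1$,
\[
\Phi_N(\sigma_0*\omega_v)\ge N(\kappa+\delta)-o(N).
\]
\end{Lemma}

\begin{proof}
Put $\delta=(\chi(S)-\kappa)/3$. For a unit eigenvector $w\in S$ let
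\[
\psi^w_l=\Phi_l(P_{S_w}\sigma_0)+l\chi(\R w).
\]
By Lemma~\ref{l:rate} for $S_w$ and \eqref{e:minimal}, $\E\psi^w_l/l\to\kappa+3\delta$. For fixed $l$, \ref{E2} shows that $\psi^w_l$ changes by $O(1)$ when $w$ varies in a small neighborhood. Further, \eqref{e:local} for $S_w$ gives $\E\psi_N^w/N\ge\E\psi_l^w/l-O(1/l+l/N)$. The unit eigenvectors form a compact set, so there is $l_0$ with
\begin{equation}\label{e:uniform}
\E\psi_l^w\ge l(\kappa+2\delta)\quad\text{for all $w$ and all }l\ge l_0 .
\end{equation}

Fix $l\ge l_0$ and put $\varepsilon=\|D^l\|^{-1}$. We claim that
\begin{equation}\label{e:aligned}
\Phi_l(\sigma_0*\omega_v)\ge\psi_l^w-O(1)\quad\text{if }|v|\ge1\text{ and }\big|v/|v|-w\big|\le2\varepsilon .
\end{equation}
The measure $\omega_v$ is an average of translates of $\omega_{v'}$, where $v'=v/\lfloor|v|\rfloor$ has length $t\in[1,2)$. By \ref{E1} and \ref{E2} we may therefore replace $v$ by $tw$. Use an eigenbasis that contains $w$. The coordinates in $S_w$ contribute entropy $\Phi_l(P_{S_w}\sigma_0)+O(1)$. The coordinate along $w$ contributes at least $l\chi(\R w)-O(1)$, even after conditioning on the summand with law $\sigma_0$. This proves \eqref{e:aligned}.

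Decompose $v$ along the eigenspaces of $D$. The ratio of the lengths of two nonzero components of $D^jv$ is a nonconstant geometric sequence in $j$, with a quotient that does not depend on $v$. So after discarding $O_l(1)$ values of $j$, the set $\{0,\dots,N-1\}$ splits into at most $\dim S$ intervals, on each of which $D^jv/|D^jv|$ is within $\varepsilon$ of one unit eigenvector. It is then within $2\varepsilon$ of an element $w$ of a fixed finite $\varepsilon$-dense set of unit eigenvectors.

For these finitely many $w$, the ergodic theorem shows that the sums of $\psi_l^w\circ T^j-\E\psi^w_l$ over subintervals of $\{0,\dots,N-1\}$ are $o(N)$, uniformly in the subinterval. Since $D^j\omega_v=\omega_{D^jv}$ and $|D^jv|\geq1$, we obtain from \eqref{e:local}, \eqref{e:uniform} and \eqref{e:aligned} that
\[
\Phi_N(\sigma_0*\omega_v)\ge N(\kappa+2\delta)-O(N/l)-o(N).
\]
Take $l$ large.
\end{proof}

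\begin{Lemma}\label{l:growth}
For every $c>0$ there is $\beta>0$ such that almost surely, for all $\theta$,
\[
\Phi_N(\sigma_0*\theta)\ge N\kappa+\beta\big(\Phi_N(\theta)-cN\big)-o(N).
\]
\end{Lemma}

\begin{proof}
Fix large integers $r,l$, to be chosen in terms of $c$, and put $\rho=\|D^r\|^{-1}$.\\

\noindent{\em Step 1}. We locate the scales at which $\theta$ has entropy. Given $\tau$, let $Y$ have law $\tau$, and let $Y'$ be a conditionally independent copy of $Y$ given the unit cube containing $Y$. Call $\tau$ \emph{spread} if $|Y-Y'|\ge\rho$ with probability at least $\rho$.

If $\tau$ is not spread, then $Y'$ confines $Y$ to $O(1)$ cells of $\cD_r$, except with probability less than $\rho$. In that case
\[
\Phi_r(\tau)=H(\cD_r(Y)\mid Y')\le O(1)+\rho\,O(r)=O(1).
\]
Let $J$ be the set of $j\in\{0,\dots,N-1\}$ for which $D^{j+l}\theta$ is spread. By \ref{E1} and \ref{E3}, there is $C>0$, independent of $r,l,\theta$, with
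\begin{equation}\label{e:J}
\Phi_N(\theta)\le C\,\#J+O(l+r+N/r).
\end{equation}

\noindent{\em Step 2}. We show that there is $m$, depending on $r$ and $l$, such that
\begin{equation}\label{e:power}
\Phi_l(\sigma*\tau^{*m})\ge\inf_{|v|\ge1}\Phi_l(\sigma*\omega_v)-O(1)
\end{equation}
for all $\sigma$, whenever $D^l\tau$ is spread.

Take an integer $t\ge\|D^l\|/\rho$. Take $M$ so large that the binomial distribution with parameters $M,\frac12$ is, apart from a part of mass at most $1/l$, a mixture of uniform distributions on $t$ consecutive integers. This is possible because the binomial weights are unimodal and their maximum tends to zero.

Let $(Y_i,Y_i')$, $1\le i\le m$, be independent pairs as in Step~1 for the measure $D^l\tau$. Let $\epsilon_i\in\{0,1\}$ be independent fair coins. Then
\[
\Sigma=\sum_{i=1}^m\big(Y_i+\epsilon_i(Y_i'-Y_i)\big)
\]
has law $D^l(\tau^{*m})$. The differences $Y_i'-Y_i$ have length $O(1)$, and each has length at least $\rho$ with probability at least $\rho$. Take $m$ large in terms of $\rho,M,l$. By Chebyshev's inequality and the pigeonhole principle, with probability at least $1-1/l$ there are $M$ differences within $1/M$ of one vector $u$ with $\rho\le|u|=O(1)$.

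On this event, condition on all pairs and on the other $m-M$ coins. Then $\Sigma$ equals a constant plus $Bu+O(1)$, with $B$ binomial. If $I$ is uniform on $t$ consecutive integers, then $Iu$ can be coupled within $O(1)$ to a uniform point on a translate of the segment from $0$ to $tu$. So, apart from mass at most $2/l$, the measure $\tau^{*m}$ is a mixture of measures that are close in the sense of \ref{E2} to some $\omega_v$, where $v=tD^{-l}u$ has length at least $1$. Concavity and the bound $\Phi_l=O(l)$ give \eqref{e:power}.\\

\noindent{\em Step 3}. By Lemmas~\ref{l:rate} and~\ref{l:segment} there are random variables $g_l\ge0$ with $\E g_l/l\to0$ such that
\[
\Phi_l(\sigma_0)\ge l\kappa-g_l,\qquad \Phi_l(\sigma_0*\omega_v)\ge l(\kappa+\delta)-g_l\quad(|v|\ge1).
\]
Apply \eqref{e:local} to $\theta^{*m}$. Use \eqref{e:power} with $\tau=D^j\theta$ for $j\in J$, and \ref{E2} for the other $j$. With the ergodic theorem for $g_l$ this gives
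\[
\Phi_N(\sigma_0*\theta^{*m})\ge N\kappa+\delta\,\#J-\frac Nl\big(\E g_l+O(1)\big)-o(N).
\]
By \eqref{e:J}, for $r,l$ large enough the right side is at least $N\kappa+\frac\delta C(\Phi_N(\theta)-cN)-o(N)$. If $\theta$ is carried by one cell of $\cD_0$, then \ref{E5} and Lemma~\ref{l:rate} yield the statement with $\beta=\delta/(Cm)$.

A general $\theta$ is the average of its conditional measures on the cells of $\cD_0$, and $\Phi_N(\theta)$ is the average of the values of $\Phi_N$ on them. Concavity completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:kappa}]
We derive a contradiction from \eqref{e:counter}. Put
\[
z_n=A^nX_0-X_n=\sum_{j=1}^nA^{n-j}a_j\in\Z^d,\qquad Y_n=D^nZ_0-Z_n=P_Sk_n\pi z_n .
\]

\noindent{\em Step 1}. We show that there is a positive integer $q$ such that, with $N=qn$,
\begin{equation}\label{e:hidden}
H(\cD_0(Y_n)\mid\cG_0)=n\kappa+o(n),\qquad H(\cD_N(Y_n)\mid\cG_0)\ge nh-o(n).
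\end{equation}
The first statement follows from Lemma~\ref{l:rate}, because $Y_n=D^nZ_0+O(1)$.

For the second, note that $\cG_0$ determines the $E^-$ component of $X_0$, and $z_n$ determines $A^nX_0$ up to $O(1)$. Together they determine $A^jX_0$, for $0\le j\le n$, up to an error that is exponentially small in $n-j$. Now $z_j$ is the integer vector with $A^jX_0\in z_j+Q$, and $\partial Q$ is a null set. So $a_j=z_j-Az_{j-1}$ can be guessed from $\cG_0$ and $z_n$, with a probability of error that tends to zero as $n-j\to\infty$. Fano's inequality gives $H(a_1,\dots,a_n\mid\cG_0,z_n)=o(n)$, and therefore $H(z_n\mid\cG_0)=nh-o(n)$.

The values of $z_n$ lie in a ball of radius $e^{O(n)}$, and $k_n$ is Haar distributed. By Lemma~\ref{l:separation} we can fix $q$ so that, with probability tending to one, $P_Sk_n\pi$ sends distinct integer points of this ball to distinct cells of $\cD_{qn}$. Then $H(z_n\mid\cG_0,\cD_N(Y_n))=o(n)$, and \eqref{e:hidden} follows.\\

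\noindent{\em Step 2}. We distribute this entropy over scales. Let $\cH_j=\cG_0\vee\sigma(a_{n+1},\dots,a_{n+j})$, and let $\theta_j$ be the conditional law of $D^jY_n$ given $\cH_j$. The numbers $\varepsilon_j=H(a_{j+1}\mid a_1,\dots,a_j)-h$ decrease to zero. Since $H(a_1\mid\cG_0)=h$, conditional mutual information satisfies
\begin{equation}\label{e:info}
I\big(a_{n+j+1},\dots,a_{n+j+l}\,;\,\cG_{n+j}\mid\cH_j\big)\le\varepsilon_j+\dots+\varepsilon_{j+l-1}.
\end{equation}
The vector $Y_n$ is $\cG_n$-measurable. So \eqref{e:info} with $j=0$, $l=N$ and \eqref{e:hidden} give
\[
H\big(\cD_N(Y_n)\mid\cD_0(Y_n),\cH_N\big)\ge n(h-\kappa)-o(n).
\]
Fix $l$. Apply \ref{E3} to the law of $Y_n$ given $\cH_N$, and then use concavity and $\cH_j\subset\cH_N$. We find
\begin{equation}\label{e:sumtheta}
\frac1l\sum_{j=0}^{N-1}\E\Phi_l(\theta_j)\ge n(h-\kappa)-O(N/l)-o(n).
\end{equation}

\noindent{\em Step 3}. We show that for all $j$ larger than a number that depends on $l$ but not on $n$,
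\begin{equation}\label{e:convolution}
\E\Phi_l(D^{n+j}\sigma_0)\ge\E\Phi_l(\sigma_{n+j}*\theta_j)-O(1).
\end{equation}
Put $\hat Z=Z_{n+j}-D^{-l}Z_{n+j+l}$. By \eqref{e:rec}, $\hat Z$ is a function of $k$ and the block of digits in \eqref{e:info}. Also by \eqref{e:rec}, $D^{n+j}Z_0$ differs from $D^jY_n+Z_{n+j}$ by an $\cH_j$-measurable vector. Let $\tau$ be the law of $D^jY_n+\hat Z$ given $\cH_j$. Concavity and \ref{E2} give
\[
\E\Phi_l(D^{n+j}\sigma_0)\ge\E\Phi_l(\tau)-O(1).
\]
Let $\hat\sigma$ and $\bar\sigma$ be the laws of $\hat Z$ given $\cG_{n+j}$ and given $\cH_j$. By \eqref{e:info} and Pinsker's inequality, $\E\|\hat\sigma-\bar\sigma\|\le\sqrt{2l\varepsilon_j}$. Moreover
\[
\tau=\E(\delta_{D^jY_n}*\hat\sigma\mid\cH_j),\qquad\theta_j*\bar\sigma=\E(\delta_{D^jY_n}*\bar\sigma\mid\cH_j).
\]
Hence $\E\|\tau-\theta_j*\hat\sigma\|\le2\sqrt{2l\varepsilon_j}$, which is below $1/l$ for large $j$. By \ref{E4} we may replace $\tau$ by $\theta_j*\hat\sigma$, and by \ref{E2} we may replace $\hat\sigma$ by $\sigma_{n+j}$, each at a cost $O(1)$. This proves \eqref{e:convolution}.\\

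To conclude, take $c=(h-\kappa)/(2q)$ and the corresponding $\beta$ from Lemma~\ref{l:growth}. That lemma holds for all $\theta$ simultaneously, so it applies to the random measure $\theta_j$. By stationarity,
\[
\E\Phi_l(\sigma_{n+j}*\theta_j)\ge l\kappa+\beta\big(\E\Phi_l(\theta_j)-cl\big)-o(l),
\]
with $o(l)$ independent of $n$ and $j$. On the other hand, \ref{E1}, \ref{E3} and Lemma~\ref{l:rate} give
\[
\frac1l\sum_{j=0}^{N-1}\E\Phi_l(D^{n+j}\sigma_0)=N\kappa+O(N/l)+o(n).
\]
Combine these two estimates with \eqref{e:sumtheta} and \eqref{e:convolution}, and divide by $N$. Letting first $n\to\infty$ and then $l\to\infty$, we obtain
\[
\kappa\ge\kappa+\beta\Big(\frac{h-\kappa}q-c\Big)>\kappa .
\]
This contradiction proves Proposition~\ref{p:kappa}, and with it Theorem~\ref{t:linear}.
\end{proof}

\section{Proofs of the results on center disintegrations}

A diffeomorphism $F$ homotopic to a hyperbolic automorphism $A$ admits a continuous surjection $\phi$, homotopic to the identity, with $\phi\circ F=A\circ\phi$ \cite{Fr}. In dimension three we use the following known properties of $\phi$; see also \cite{VY} and \cite[Section~2.2]{TZ}.

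\begin{Proposition}[\cite{Po,Ur}]\label{p:semi}
Let $F$ be as in Theorem~\ref{t:main} and let $V$ be the eigenline of $\alpha_2$. The center leaves of $F$ are the sets $\phi^{-1}(y+V)$, and $\phi$ maps each of them monotonically onto $y+V$. The fibers of $\phi$ are points or compact center arcs of uniformly bounded length. For every invariant probability measure $\mu$ one has $h_{\phi_*\mu}(A)=h_\mu(F)$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\nu=\phi_*\mu$ and $h^c=h_\nu(A,V)$. By Theorem~\ref{t:linear} and Proposition~\ref{p:semi},
\[
h^c=\max\{0,h_\mu(F)-\log|\alpha_3|\}.
\]

Suppose first that $h^c=0$. By Lemma~\ref{l:eta}, a set of full $\mu$-measure meets each center leaf within a single fiber of $\phi$. As in \cite{PTV,TZ}, we finish by using the order on the fibers. Orient the center leaves by means of $V$, and disintegrate $\mu$ on the fibers. Let $t^-(x),t^+(x)$ be the conditional masses of the parts of the fiber strictly to the left and strictly to the right of $x$. On each fiber, the map $(t^-,t^+)$ is injective outside the union of the nondegenerate closed intervals of mass zero, and this union has mass zero. The unordered pair $\{t^-,t^+\}$ is $F$-invariant, hence constant almost everywhere. So almost every conditional measure is carried by at most two points. The ordered pair is $F^2$-invariant, so there is only one point if $F^2$ is ergodic. This proves (i).

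Now suppose that $h^c>0$. Each line $y+V$ contains at most countably many points with a nontrivial fiber, and the measures $\nu_y^\eta$ have no atoms. So $\phi^{-1}(\phi(x))=\{x\}$ for almost all $x$. Put $\xi=\phi^{-1}\eta$. This is an increasing measurable partition, and for almost all $x$ the element $\xi(x)$ is a bounded center arc with $x$ in its interior. Near $x$, the conditional measure $\mu^\xi_x$ is a constant multiple of $\mu_x^c$. By \eqref{e:smb},
\begin{equation}\label{e:smbF}
-\tfrac1n\log\mu_x^\xi\big((F^{-n}\xi)(x)\big)\to h^c .
\end{equation}
We compare $(F^{-n}\xi)(x)=F^{-n}(\xi(F^nx))$ with balls. Recall that the successive visit times $n_i$ of a typical orbit to a set of positive measure satisfy $n_{i+1}/n_i\to1$. So comparisons along such times suffice to estimate the local dimension.

Put $\lambda=\max\{\lambda^c,0\}$ and fix $\varepsilon>0$. Choose $r_0>0$ so small that $\log\|DF|_{E^c}\|$ varies by less than $\varepsilon$ on center balls of radius $r_0$, and so that $G=\{y:B^c(y,r_0)\subset\xi(y)\}$ has positive measure. For almost all $x$ we have $\|DF^j|_{E^c(x)}\|\le C(x)e^{j(\lambda+\varepsilon)}$ for $j\geq0$. By induction on $j\le n$, the map $F^j$ sends $B^c(x,e^{-n(\lambda+3\varepsilon)})$ into $B^c(F^jx,r_0)$ once $n$ is large. Thus
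\[
B^c(x,e^{-n(\lambda+3\varepsilon)})\subset(F^{-n}\xi)(x)\quad\text{for large $n$ with }F^nx\in G .
\]
By \eqref{e:smbF}, the lower local dimension of $\mu_x^\xi$ at $x$ is at least $h^c/(\lambda+3\varepsilon)$. For a measure on a line, the local dimension is at most one almost everywhere. Hence $\lambda^c\ge h^c>0$, and the lower local dimension is at least $h^c/\lambda^c$.

Take $2\varepsilon<\lambda^c$. The same induction, run backward, gives for almost all $y$ a radius $r(y)>0$ such that $F^{-n}(B^c(y,r(y)))$ has length at most $e^{-n(\lambda^c-2\varepsilon)}$ for all $n\ge0$. Since the fiber through $y$ is trivial, there is also $r'(y)>0$ such that $B^c(y,r(y))$ contains the $\phi$-preimage of the $V$-segment of radius $r'(y)$ about $\phi(y)$. The segments $A^{-n}(\eta(\phi(y)))$ shrink to zero length, while by recurrence $r'(F^{-n}y)$ does not tend to zero. So $F^{-n}(\xi(y))\subset B^c(F^{-n}y,r(F^{-n}y))$ for some $n$. It follows that
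\begin{equation}\label{e:backward}
\operatorname{length}\big(F^{-n}(\xi(y))\big)\le C'(y)\,e^{-n(\lambda^c-2\varepsilon)}\quad\text{for all }n\ge0 .
\end{equation}
At the times $n$ when $F^nx$ visits a set of positive measure on which $C'<C_0$, we get
\[
(F^{-n}\xi)(x)\subset B^c(x,C_0e^{-n(\lambda^c-2\varepsilon)}).
\]
By \eqref{e:smbF}, the upper local dimension is at most $h^c/(\lambda^c-2\varepsilon)$. Letting $\varepsilon\to0$ proves (ii).
\end{proof}

For absolute continuity we use an argument of Ledrappier, see \cite{LS,LY}; in \cite{SY} it is applied to expanding foliations. We include it because our center leaves need not be uniformly expanded.

Let $\mu$ be ergodic and let $\xi$ be an increasing measurable partition. Assume that for almost all $x$ the element $\xi(x)$ is a bounded neighborhood of $x$ in the leaf of an invariant foliation, the diameter of $F^{-n}(\xi(x))$ tends to zero exponentially, and the diameter of $(F^{-n}\xi)(x)$ tends to zero. Let $\ell$ be a continuous family of Radon measures of full support on the leaves, for which $F$ has a positive H\"older continuous Jacobian $\mathcal J$.

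\begin{Lemma}\label{l:ledrappier}
The conditional measures $\mu_x^\xi$ are absolutely continuous with respect to $\ell$ if and only if $H_\mu(F^{-1}\xi\mid\xi)=\int\log\mathcal J\,d\mu$. In that case they are equivalent to $\ell|_{\xi(x)}$.
\end{Lemma}

\begin{proof}
Put $p(x)=\mu_x^\xi((F^{-1}\xi)(x))$. If the conditional measures have density $\rho$, invariance gives
\begin{equation}\label{e:cob}
-\log p=\log\mathcal J+\log\rho\circ F-\log\rho .
\end{equation}
A measurable coboundary that is bounded below has integral zero, so the entropy equals $\int\log\mathcal J\,d\mu$.

Conversely, assume this equality. Let $\bar\mu_x$ be the probability measure on $\xi(x)$ whose density at $y$ is proportional to $\prod_{j\ge1}\mathcal J(F^{-j}x)/\mathcal J(F^{-j}y)$. The product is bounded and bounded away from zero on $\xi(x)$. The map $F$ sends the normalized restriction of $\bar\mu_x$ to $(F^{-1}\xi)(x)$ to the measure $\bar\mu_{Fx}$. So $\bar p(x)=\bar\mu_x((F^{-1}\xi)(x))$ satisfies an equation of the form \eqref{e:cob}, and $\int\log(\bar p/p)\,d\mu=0$. Summing over the elements of $F^{-1}\xi$ in $\xi(x)$ shows that $\int\bar p/p\,d\mu\le1$. Strict concavity of the logarithm forces $\bar p=p$. By iteration, $\bar\mu_x$ and $\mu^\xi_x$ give the same mass to $(F^{-n}\xi)(x)$ for all $n$ and almost all $x$. These sets shrink to points, so $\bar\mu_x=\mu_x^\xi$.
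\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:volume}]
Volume is ergodic for $F^2$ by \cite{GS}, and Pesin's formula gives $h_{\vol}(F)=\lambda^u+\max\{\lambda^c,0\}$. If this is at most $\log|\alpha_3|$, then Theorem~\ref{t:main} gives (i).

Otherwise $\lambda^c>0$, and the conditional measures have dimension $(\lambda^u+\lambda^c-\log|\alpha_3|)/\lambda^c$, which lies in $(0,1]$. If the dimension is below one, we are in case (ii). If it equals one, then $\lambda^u=\log|\alpha_3|$, and the partition $\xi$ from the proof of Theorem~\ref{t:main} satisfies $H(F^{-1}\xi\mid\xi)=h^c=\lambda^c$. The bundle $E^c$ is H\"older continuous. By \eqref{e:backward} and the inclusion after it, Lemma~\ref{l:ledrappier} applies to arc length. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
As $F$ is Anosov, $\phi$ is a homeomorphism \cite{Fr,Ma}. It maps stable and unstable leaves to leaves parallel to $E^-$ and $E^+$. By Fisher, Potrie \& Sambarino \cite{FPS}, a map joined to $A$ by a path of partially hyperbolic diffeomorphisms is dynamically coherent, and its center leaves are the $\phi$-preimages of the leaves parallel to $L^c$.

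Put $V^\pm=L^c\cap E^\pm$ and $\nu=\phi_*\vol$. The measure $\nu$ is ergodic, with entropy $h=h_{\vol}(F)$. The $\phi$-preimages of the leaves parallel to $V^+$ and $V^-$ form foliations $W^{c+}$ and $W^{c-}$. Their leaves are the unstable and stable manifolds of $F$ inside center leaves. Theorem~\ref{t:linear}, applied to $A$ and to $A^{-1}$, gives
\begin{equation}\label{e:twoentropies}
h_\nu(A,V^+)=\max\{0,h-\chi^u\},\qquad h_\nu(A^{-1},V^-)=\max\{0,h-\chi^s\}.
\end{equation}

\noindent{\em Step 1}. We prove (i). The stable and unstable foliations of $F$ are absolutely continuous. So the lift of $\nu$ to $\R^d=E^-\oplus E^+$ is equivalent to a product $\nu^-\times\nu^+$ of probability measures. Equivalent measures have equivalent conditional measures. Hence the conditional measures of $\nu$ along $V^\pm$ are, up to translation, equivalent to those of $\nu^\pm$ on the cosets of $V^\pm$. The conditional measures along $L^c$ are equivalent to products of these two.

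If $h>\min\{\chi^u,\chi^s\}$, then by \eqref{e:twoentropies} and Lemma~\ref{l:eta} one factor has no atoms, and neither has the product. Otherwise, by the same results, there are sets $\Gamma^\pm\subset E^\pm$ of full $\nu^\pm$-measure that meet each coset of $V^\pm$ at most once. The product $\Gamma^-\times\Gamma^+$ meets each coset of $L^c$ at most once. Intersect its integer translates, project to $\T^d$ and apply $\phi^{-1}$. This gives the set required in (i).\\

\noindent{\em Step 2}. We express absolute continuity in terms of exponents. Center leaves are uniformly $C^{1+\text{H\"older}}$, so the absolute continuity theorem for stable and unstable foliations holds inside them. Volume on a center leaf is thus locally equivalent to the product of the leaf volumes of $W^{c-}$ and $W^{c+}$. With Step~1, the disintegration along $W^c$ is absolutely continuous if and only if those along $W^{c+}$ and $W^{c-}$ both are. By symmetry it remains to show, for $V^+\ne0$, that the disintegration along $W^{c+}$ is absolutely continuous if and only if (a) holds.

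Let $\mathcal J^{c+}$ and $\mathcal J^u$ be the Jacobians of $F$ along $W^{c+}$ and $E^u$. Let $\Lambda^{c+}>0$ and $\Lambda^u$ be the integrals of their logarithms, so that $h=\Lambda^{c+}+\Lambda^u$. Apply Lemma~\ref{l:ledrappier} to $\phi^{-1}\eta$, with $\eta$ the partition for $V^+$. By \eqref{e:twoentropies}, absolute continuity along $W^{c+}$ is equivalent to $\max\{0,h-\chi^u\}=\Lambda^{c+}$, that is, to $\Lambda^u=\chi^u$.\\

\noindent{\em Step 3}. We show that $\Lambda^u=\chi^u$ is equivalent to (a). If (a) holds, then $\Lambda^u=\chi^u$ because volume is a limit of periodic measures.

Conversely, assume $\Lambda^u=\chi^u$. Compose a lift of $\phi$ with the projection onto $L^u$ along $L^s\oplus L^c$. This map is injective on each lifted strong unstable leaf. Indeed, two points with the same image lie in one leaf of $W^{c+}$. Their backward iterates eventually share a small plaque of $W^{c+}$ and a small strong unstable plaque, so they coincide. By invariance of domain the map is also open on the leaf. Pulling back Lebesgue measure on $L^u$, we obtain a family $\ell$ on strong unstable leaves for which $F$ has constant Jacobian $e^{\chi^u}$.

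Take an increasing partition $\xi$ subordinate to the strong unstable foliation, with uniformly bounded elements \cite{LS}. The conditional measures of volume are absolutely continuous with respect to leaf volume, so Lemma~\ref{l:ledrappier} gives $H(F^{-1}\xi\mid\xi)=\Lambda^u=\chi^u$. By the same lemma they are also absolutely continuous with respect to $\ell$. Subtracting the two versions of \eqref{e:cob} shows that the H\"older function $\log\mathcal J^u-\chi^u$ is a measurable coboundary for volume. By Liv\v sic's theorem \cite{Li} it is a continuous coboundary, so its sums over periodic orbits vanish. This is (a), and the proof of Theorem~\ref{t:general} is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AVW1} A.~Avila, M.~Viana, A.~Wilkinson, Absolute continuity, Lyapunov exponents and rigidity I: geodesic flows, \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{AVW2} A.~Avila, M.~Viana, A.~Wilkinson, Absolute continuity, Lyapunov exponents, and rigidity II: systems with compact center leaves, \emph{Ergodic Theory Dynam. Systems} 42 (2022).

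\bibitem{BKR} J.~Bochi, A.~Katok, F.~Rodriguez Hertz, Flexibility of Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 42 (2022); arXiv:1908.07891.

\bibitem{FH} D.-J.~Feng, H.~Hu, Dimension theory of iterated function systems, \emph{Comm. Pure Appl. Math.} 62 (2009).

\bibitem{Fe} Z.~Feng, Dimension of diagonal self-affine measures with exponentially separated projections, arXiv:2501.17378.

\bibitem{FPS} T.~Fisher, R.~Potrie, M.~Sambarino, Dynamical coherence of partially hyperbolic diffeomorphisms of tori isotopic to Anosov, \emph{Math. Z.} 278 (2014).

\bibitem{Fr} J.~Franks, Anosov diffeomorphisms, in \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970.

\bibitem{GS} S.~Gan, Y.~Shi, Rigidity of center Lyapunov exponents and $su$-integrability, \emph{Comment. Math. Helv.} 95 (2020).

\bibitem{Go} A.~Gogolev, How typical are pathological foliations in partially hyperbolic dynamics: an example, \emph{Israel J. Math.} 187 (2012).

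\bibitem{Ho} M.~Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014).

\bibitem{HS} M.~Hochman, P.~Shmerkin, Local entropy averages and projections of fractal measures, \emph{Ann. of Math.} 175 (2012).

\bibitem{Hom} A.~J.~Homburg, Atomic disintegrations for partially hyperbolic diffeomorphisms, \emph{Proc. Amer. Math. Soc.} 145 (2017).

\bibitem{JR} T.~Jordan, A.~Rapaport, Dimension of ergodic measures projected onto self-similar sets with overlaps, \emph{Proc. Lond. Math. Soc.} 122 (2021).

\bibitem{KV} V.~A.~Kaimanovich, A.~M.~Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983).

\bibitem{LS} F.~Ledrappier, J.-M.~Strelcyn, A proof of the estimation from below in Pesin's entropy formula, \emph{Ergodic Theory Dynam. Systems} 2 (1982).

\bibitem{LY} F.~Ledrappier, L.-S.~Young, The metric entropy of diffeomorphisms I, II, \emph{Ann. of Math.} 122 (1985).

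\bibitem{Li} A.~N.~Liv\v sic, Cohomology of dynamical systems, \emph{Math. USSR Izv.} 6 (1972).

\bibitem{Ma} A.~Manning, There are no new Anosov diffeomorphisms on tori, \emph{Amer. J. Math.} 96 (1974).

\bibitem{PTV} G.~Ponce, A.~Tahzibi, R.~Var\~ao, Minimal yet measurable foliations, \emph{J. Mod. Dyn.} 8 (2014).

\bibitem{Po} R.~Potrie, Partial hyperbolicity and foliations in $\T^3$, \emph{J. Mod. Dyn.} 9 (2015).

\bibitem{Ra} A.~Rapaport, Dimension of diagonal self-affine sets and measures via non-conformal partitions, preprint, 2023.

\bibitem{RW} D.~Ruelle, A.~Wilkinson, Absolutely singular dynamical foliations, \emph{Comm. Math. Phys.} 219 (2001).

\bibitem{SX} R.~Saghin, Z.~Xia, Geometric expansion, Lyapunov exponents and foliations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

\bibitem{SY} R.~Saghin, J.~Yang, Lyapunov exponents and rigidity of Anosov automorphisms and skew products, \emph{Adv. Math.} 355 (2019).

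\bibitem{SW} M.~Shub, A.~Wilkinson, Pathological foliations and removable zero exponents, \emph{Invent. Math.} 139 (2000).

\bibitem{TZ} A.~Tahzibi, J.~Zhang, Disintegrations of non-hyperbolic ergodic measures along the center foliation of DA maps, arXiv:2206.08534.

\bibitem{Ur} R.~Ures, Intrinsic ergodicity of partially hyperbolic diffeomorphisms with a hyperbolic linear part, \emph{Proc. Amer. Math. Soc.} 140 (2012).

\bibitem{Va} R.~Var\~ao, Center foliation: absolute continuity, disintegration and rigidity, \emph{Ergodic Theory Dynam. Systems} 36 (2016).

\bibitem{Vj} P.~P.~Varj\'u, Absolute continuity of Bernoulli convolutions for algebraic parameters, \emph{J. Amer. Math. Soc.} 32 (2019).

\bibitem{VY} M.~Viana, J.~Yang, Measure-theoretical properties of center foliations, in \emph{Modern Theory of Dynamical Systems}, Contemp. Math. 692, Amer. Math. Soc., 2017; arXiv:1603.03609.

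\end{thebibliography}

\end{document}
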